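\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}
\calclayout

\title[Minimal submodule-closed subcategories]{Gabriel-Roiter limits of minimal submodule-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G60; Secondary: 16G20, 16G70}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\rep}{\operatorname{rep}\nolimits}
\newcommand{\ind}{\operatorname{ind}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
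\newcommand{\dv}{\operatorname{\mathbf{dim}}\nolimits}
\newcommand{\lto}{\longrightarrow}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\p{\phi}
\def\m{\mu}
\def\la{\lambda}
\def\La{\Lambda}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\bbN{\mathbb N}
\def\bbQ{\mathbb Q}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}

\begin{document}

\begin{abstract}
The Gabriel-Roiter measures in a minimal infinite submodule-closed
subcategory converge to a limit. We show that for a fixed path algebra,
over an arbitrary field, this limit can take $2^{\aleph_0}$ values. A
quiver with five vertices suffices. In particular, there are minimal
subcategories which do not come from the preprojective component of any
hereditary algebra.
\end{abstract}

\maketitle

The Gabriel-Roiter measure goes back to Roiter's solution of the first
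Brauer-Thrall problem \cite{Ro} and to Gabriel's account of it
\cite{G}; see \cite{Kr} for an axiomatic treatment. Ringel used the
measure to prove that the module category of every
representation-infinite artin algebra has a subcategory which is minimal
with respect to being closed under submodules and having infinitely many
indecomposable objects \cite{R3}. Such a subcategory $\C$ is a smallest
place where Roiter's induction fails to terminate. The measures of its
objects form an increasing sequence, and we denote the limit by
$\m(\C)$.

One would like to know what these minimal subcategories are. The
standard examples are the preprojective components of connected
representation-infinite hereditary algebras, which are minimal by work
of Kerner and Takane \cite{KT}. Ringel showed that a tame concealed
algebra has precisely one minimal subcategory, and he found further ones
for wild quivers \cite[\S4]{R3}. Those which he determined completely
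are again copies of preprojective components, up to finitely many
objects. If this were the general pattern, then the Gabriel-Roiter
measure would lead from any representation-infinite algebra to a
representation-infinite hereditary one.

The purpose of this note is to show that it is not. Suppose that an
acyclic quiver has a connected component containing two cycles of length
at least three with at most one common vertex. We prove that its
representations, over any field, have $2^{\aleph_0}$ minimal
subcategories with pairwise different limits and pairwise different sets
of lengths (Theorem~\ref{th:main}). For all but countably many of them,
the lengths of the indecomposable objects cannot even be enumerated by
an algorithm.

The proof rests on a self-replication. We cut one of the two cycles by a
zero relation. On a suitable submodule-closed subcategory, this has the
effect of duplicating the other cycle. So we arrive at a larger quiver of
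the same shape and can cut again. Before each cut we may follow the
preprojective component for as long as we wish, and these waiting times
provide the free parameters. They are visible in the Gabriel-Roiter
measure because each cut changes the growth rate of the preprojectives.

\section{Submodule-closed subcategories}

We fix a field $k$. For a finite dimensional $k$-algebra $\La$, let
$\mod\La$ be the category of finite dimensional $\La$-modules. We write
$\ell(X)$ for the composition length and $\dv X$ for the dimension vector
of a module $X$.

\subsection*{Minimal subcategories}
A full subcategory $\C$ of $\mod\La$ is called {\em closed} if it is
closed under isomorphisms, finite direct sums, and submodules. We denote
by $\ind\C$ its set of isomorphism classes of indecomposable objects and
put
$$\ell(\C):=\{\ell(X)\mid X\in\ind\C\}.$$
We say that $\C$ is {\em infinite} if $\ind\C$ is infinite, and {\em
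minimal} if it is minimal among the infinite closed subcategories.

The subsets of $\bbN=\{1,2,\ldots\}$ are totally ordered as follows: we
have $I<J$ if the smallest element of their symmetric difference belongs
to $J$. The {\em Gabriel-Roiter measure} $\m(X)$ of an indecomposable
module $X$ is the maximum of the sets $\{\ell(X_1),\ldots,\ell(X_r)\}$,
where $X_1\subset\ldots\subset X_r=X$ is a chain of indecomposable
submodules. We need the following results of Ringel; see
\cite[3.1]{R2} for the first and \cite[Theorem~1 and \S2]{R3} for the
other two.
\begin{enumerate}
\item[(R1)] There is a constant $c\geq 1$, depending only on $\La$, such
that the ratio of two consecutive elements of $\m(X)$ is at most $c$.
\item[(R2)] Each infinite closed subcategory contains a minimal one.
\item[(R3)] If $\C$ is minimal, then the measures $\m(X)$ with
$X\in\ind\C$ form an infinite sequence $I_1<I_2<I_3<\ldots$
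\end{enumerate}

Let $\C$ be minimal. For each $d$, the sequence $I_t\cap[1,d]$ is weakly
increasing and therefore eventually constant. The {\em Gabriel-Roiter
limit} of $\C$ is the set $\m(\C)\subseteq\bbN$ satisfying
$$\m(\C)\cap[1,d]=I_t\cap[1,d]\quad\text{for}\quad t\gg 0.$$

\begin{lem}\label{le:window}
Let $\C$ be minimal. Then $\m(\C)\subseteq\ell(\C)$, and $\m(\C)$ meets
the interval $[L,cL]$ for every real number $L\geq 1$.
\end{lem}
\begin{proof}
Each $I_t$ is contained in $\ell(\C)$ since $\C$ is closed. Moreover,
$1\in I_t$, and $\max I_t\geq L$ for $t\gg 0$. Then $I_t$ meets $[L,cL]$
by (R1).
\end{proof}

In particular, $\m(\C)$ is infinite. So it is determined by the real
number $\sum_{i\in\m(\C)}2^{-i}$.

\subsection*{Descending chains}
The next lemma expresses a known compactness property; compare
\cite{KP}. We include a direct proof.

\begin{lem}\label{le:chain}
The intersection $\C$ of a chain $\C_1\supseteq\C_2\supseteq\ldots$ of
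infinite closed subcategories is infinite.
\end{lem}
\begin{proof}
Suppose that $\ind\C$ is finite, and choose for each $X\in\ind\C$ a left
almost split morphism $X\to E_X$ in $\mod\La$. For a module $E$, let
$r_nE$ be its largest factor module in $\C_n$. The sequence $r_nE$
stabilizes, and its stable value lies in $\C$. We fix $n$ such that
$r_n\La$ and all $r_nE_X$ belong to $\C$, and we choose $Y\in\ind\C_n$
which is not in $\C$.

Each morphism $X\to Y$ with $X\in\ind\C$ factors through $X\to r_nE_X$.
The latter is not a split monomorphism, so its components are
non-isomorphisms between objects of $\ind\C$. We iterate this and apply
the Harada-Sai lemma \cite[VI.1]{ARS}. It follows that $\Hom(X,Y)=0$
for all $X\in\C$. This is impossible because
$\Hom(r_n\La,Y)=\Hom(\La,Y)\neq 0$.
\end{proof}

\subsection*{Transfers}
Let $\U\subseteq\mod\Gamma$ and $\V\subseteq\mod\La$ be closed
subcategories. A {\em transfer} from $\U$ to $\V$ is an inclusion
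preserving map $\p$ from the closed subcategories of $\U$ to the closed
subcategories of $\V$ which has the following properties.
\begin{enumerate}
\item[(T1)] If $\X$ is infinite, then $\p(\X)$ is infinite.
\item[(T2)] There are a linear map $\la$ between the Grothendieck groups
and a constant $K$, both independent of $\X$, such that each
$Y\in\ind\p(\X)$ with $\ell(Y)>K$ admits some $X\in\ind\X$ satisfying
$$\dv Y=\la(\dv X)\quad\text{and}\quad\ell(X)\leq K\ell(Y).$$
\end{enumerate}
In (T2), the length of $Y$ is also bounded by a constant multiple of
$\ell(X)$. It follows that a composite of transfers is a transfer. The
restriction of a transfer to a closed subcategory of $\U$ is a transfer
as well.

\section{Wild quivers}

All quivers are finite and have no oriented cycles. By a {\em cycle} we
mean a cycle of the underlying graph. We identify $\mod kQ$ with the
category $\rep Q$ of finite dimensional representations, and write $P(v)$,
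$I(v)$, $S(v)$ for the indecomposable projective, the indecomposable
injective, and the simple representation at a vertex $v$. In this section
$Q$ is connected and wild.

\subsection*{The Auslander-Reiten translation}
The translation $\tau=D\Ext^1(-,kQ)$ is a left exact functor. We have
$\dv\tau X=\Phi(\dv X)$ for each indecomposable $X$ which is not
projective, where $\Phi$ is the Coxeter transformation. The following
facts are used.
\begin{enumerate}
\item[(W1)] The spectral radius $\rho$ of $\Phi$ is a simple root of its
characteristic polynomial. We have $\rho>1$, and all other roots have
smaller modulus \cite{R1}.
\item[(W2)] Let $R,R'$ be non-zero regular representations. For $n\gg
0$, we have $\Hom(R,\tau^nR')\neq 0$ and $\Hom(\tau^nR',R)=0$, and
$\tau^{-n}R$ is sincere \cite{B,K1}; see also \cite{K2}.
\end{enumerate}
Note that these statements are insensitive to an extension of the field.

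\begin{lem}\label{le:uniform}
Let $R\neq 0$ be regular and $b\in\bbN$. There exists $n$ such that
$\Hom(R,\tau^nY)\neq 0$ for all indecomposable $Y$ which are not
preprojective and satisfy $\ell(Y)\leq b$.
\end{lem}
\begin{proof}
The number
$$\dim\Hom(R,\tau^nY)-\dim\Ext^1(R,\tau^nY)$$
is the value of the Euler form at $\dv R$ and $\Phi^n(\dv Y)$. There are
only finitely many possibilities for $\dv Y$. So it suffices to show for
a single $Y$ that this number is positive for $n\gg 0$. We have
$\Ext^1(R,\tau^nY)\cong D\Hom(\tau^nY,\tau R)$. Thus the assertion for
regular $Y$ follows from (W2). For $Y=\tau^jI(v)$ the extension group
vanishes, and
$$\Hom(R,\tau^nY)\cong\Hom(\tau^{-n-j}R,I(v))\neq 0$$
for $n\gg 0$, again by (W2).
\end{proof}

\subsection*{Approximating the preprojectives}
For $b\in\bbN$, let $\P_b(Q)$ be the category of all $Y\in\rep Q$ such
that $\Hom(T,Y)=0$ for each indecomposable $T$ of length at most $b$
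which is not preprojective. This subcategory is closed. It is infinite
because it contains all preprojectives, and it decreases when $b$ grows.
Its indecomposable objects of length at most $b$ are preprojective.

We call a closed subcategory $\N\subseteq\rep Q$ {\em narrow} if
$\Hom(R,\N)=0$ for some regular $R\neq 0$.

\begin{prop}\label{pr:shift}
Suppose that $Q'$ is obtained from $Q$ by a sequence of reflections at
sinks, and let $\N\subseteq\rep Q'$ be narrow. Then there is for each $b$
a transfer from $\N$ to $\P_b(Q)$.
\end{prop}
\begin{proof}
Consider first a single reflection at a sink $v$. The reflection functor
$S^+\colon\rep Q\to\rep Q'$ has a left adjoint $S^-$. These functors
induce mutually inverse bijections between the indecomposables different
from $S(v)$, which act linearly on dimension vectors and preserve
regularity \cite{BGP}. Since $S^+$ is left exact,
$$\X\longmapsto\{Y\in\rep Q\mid S^+Y\in\X\}$$
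is a transfer. It takes narrow subcategories to narrow subcategories
because $\Hom(S^-R,Y)\cong\Hom(R,S^+Y)$. So we may assume $Q'=Q$.

The functor $\tau^n$ is left exact and induces a bijection between two
cofinite sets of indecomposables, given on dimension vectors by $\Phi^n$.
Thus we obtain a transfer
$$\X\longmapsto\X[n]:=\{Y\in\rep Q\mid\tau^nY\in\X\}.$$
Let $R\neq 0$ be regular with $\Hom(R,\N)=0$, and choose $n$ as in
Lemma~\ref{le:uniform}. Then each indecomposable of length at most $b$ in
$\N[n]$ is preprojective. Given a morphism $T\to Y$ with $\ell(T)\leq b$
and $Y\in\N[n]$, its image is therefore preprojective. So it is zero if
$T$ is indecomposable and not preprojective. This shows that
$\N[n]\subseteq\P_b(Q)$.
\end{proof}

\subsection*{Quivers without leaves}
Now suppose in addition that each vertex of $Q$ is incident with at
least two arrows.

\begin{lem}\label{le:mono}
We have $\ell(X)\leq\ell(Y)$ for each irreducible morphism $X\to Y$
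between indecomposable preprojectives. Moreover, the following holds for
each vertex $v$.
\begin{enumerate}
\item No proper non-zero factor of $P(v)$ is preprojective.
\item The sequence $\rho^{-j}\dv\tau^{-j}P(v)$ converges to a non-zero
vector.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the number of predecessors of $Y$. If $Y$ is
projective, then $X\subseteq Y$. Otherwise, the almost split sequence
ending at $Y$ has the form
$$0\lto\tau Y\lto X\oplus E\lto Y\lto 0,$$
and $E\neq 0$ by our assumption on $Q$. We have $\ell(\tau Y)\leq\ell(E)$
by induction, and therefore $\ell(X)\leq\ell(Y)$.

(1) Such a factor is indecomposable. If it were preprojective, then it
would be a successor of $P(v)$ having smaller length.

(2) The sequence converges by (W1), since $\Phi$ and $\Phi^{-1}$ have the
same characteristic polynomial. The vectors $\dv P(u)$ form a basis, so
the limit is non-zero for some vertex $u$. There is a path of irreducible
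morphisms from $P(u)$ to $\tau^{-r}P(v)$ for some $r$, because $Q$ is
connected. Thus $\ell(\tau^{-j}P(u))\leq\ell(\tau^{-j-r}P(v))$ for all
$j$, and the assertion follows.
\end{proof}

\begin{lem}\label{le:inj}
\begin{enumerate}
\item For each arrow $\a$, the representations $X$ such that $X_\a$ is
injective form a narrow subcategory.
\item Let $b\gg 0$ and $X\in\P_b(Q)$. Then $X_\a$ is injective for each
arrow $\a$, and $\bigoplus_{u\to v}X_u\to X_v$ is injective for each
vertex $v$ which is not a sink.
\end{enumerate}
\end{lem}
\begin{proof}
For $\a\colon u\to v$, let $R(\a)$ be the cokernel of the corresponding
morphism $P(v)\to P(u)$. Then $\Hom(R(\a),X)\cong\Ker X_\a$. The
representation $R(\a)$ is indecomposable, and it is not preprojective by
Lemma~\ref{le:mono}. Its translate is the kernel of $I(v)\to I(u)$, and
this is not preinjective by the dual statement. Thus $R(\a)$ is regular.
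This proves (1) and the first part of (2).

For the second part we may assume that $v$ is neither a sink nor a
source. Then $\tau^{-1}S(v)$ is the cokernel of
$P(v)\to\bigoplus_{u\to v}P(u)$. So the kernel in question is
$\Hom(\tau^{-1}S(v),X)$. Now observe that $S(v)$ is a proper factor of
$P(v)$. Therefore neither $S(v)$ nor $\tau^{-1}S(v)$ is preprojective.
\end{proof}

\section{Cutting a cycle}

\subsection*{Dumbbells}
A {\em dumbbell} is a quiver whose underlying graph consists of two
cycles of length at least three, joined by a path of length $m\geq 0$.
For $m=0$ the cycles have precisely one vertex in common. A dumbbell is
connected, wild, and has no leaves.

Let $C$ be one of the cycles of a dumbbell $Q$. We write $A$ for the
subquiver formed by the other cycle and the connecting path, and $a$ for
the common vertex of $A$ and $C$. We say that $Q$ is {\em prepared} if
$a$ is the only sink of $A$ and the two arrows of $C$ at $a$ are of the
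form
$$w\overset{\a}{\lto}a\overset{\b}{\lto}y.$$

\begin{lem}\label{le:prep}
Each dumbbell can be turned into a prepared one by a sequence of
reflections at sinks.
\end{lem}
\begin{proof}
The reflection at a source is obtained by reflecting at all other
vertices, in an order in which each of them is a sink. So we may use
reflections at sources as well.

First we reflect at sinks different from $a$ as long as there are any.
Between two reflections at the same vertex, each of its neighbours has to
be reflected. Thus a vertex at distance $d$ from $a$ is used at most $d$
times, and the process stops. Then $a$ is the only sink of $Q$, and hence
the only sink of $A$.

Now list the directions of the arrows of $C$, going once around the cycle
from $a$ to $a$. Two consecutive entries which are different can be
interchanged by a reflection, and this does not affect $A$. So the list
can be permuted arbitrarily. It has at least three entries, and we move
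two equal ones to the first and the last position.
\end{proof}

\subsection*{The cut}
Let $Q$ be a prepared dumbbell. Its {\em cut} $\widetilde Q$ is obtained
by replacing $A$ with two disjoint copies $A_1$ and $A_2$, and by
replacing the arrows $\a$ and $\b$ with
$$\a\colon w\lto a_2\quad\text{and}\quad\b\colon a_1\lto y.$$
The other vertices and arrows of $C$ are kept. Observe that $\widetilde
Q$ is again a dumbbell. Its cycles are two copies of the cycle of $A$,
and its connecting path has length $2m+|C|$.

\begin{exm}
Here is a prepared dumbbell with five vertices, together with its cut.
$$\xymatrix@=1.1em{
u\ar[dd]\ar[dr]&&w\ar[dl]_\a\ar[dd]&&&
u_1\ar[dd]\ar[dr]&&&&&u_2\ar[dd]\ar[dl]\\
&a\ar[dr]_\b&&&&&a_1\ar[r]^\b&y&w\ar[l]\ar[r]^\a&a_2\\
v\ar[ur]&&y&&&v_1\ar[ur]&&&&&v_2\ar[ul]}$$
\end{exm}

For $X\in\rep\widetilde Q$, let $X_1$ and $X_2$ be the restrictions to
$A_1$ and $A_2$, viewed as representations of $A$. We define a functor
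$$F\colon\rep\widetilde Q\lto\rep Q$$
as follows. The restriction of $FX$ to $A$ is $X_1\oplus X_2$. The map
$(FX)_\a$ is $X_\a$ followed by the inclusion of the second summand, and
$(FX)_\b$ is the projection onto the first summand followed by $X_\b$.
Elsewhere $FX$ agrees with $X$.

\begin{prop}\label{pr:cut}
Let $b\gg 0$. For each closed subcategory $\X$ of $\P_b(\widetilde Q)$,
the essential image $F\X$ is closed and narrow. The assignment
$\X\mapsto F\X$ is a transfer.
\end{prop}
\begin{proof}
We choose $b$ as in Lemma~\ref{le:inj} and fix $X\in\P_b(\widetilde Q)$.
Then $X_\a$ and $X_\b$ are injective. No vertex of $A_1$ is a sink of
$\widetilde Q$, and each arrow ending in $A_1$ belongs to $A_1$. Thus
$\bigoplus_{u\to v}(X_1)_u\to(X_1)_v$ is injective for all vertices $v$
of $A$. This means that $X_1$ is a projective representation of $A$, and
so are all its subrepresentations.

Let $U\subseteq FX$ be a subrepresentation. We put $U_2=U|_A\cap X_2$ and
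let $U_1$ be the image of $U|_A$ in $X_1$. Together with the spaces $U_v$
for $v$ outside $A$, these form a subrepresentation $X'\subseteq X$. The
sequence
$$0\lto U_2\lto U|_A\lto U_1\lto 0$$
splits in $\rep A$ since $U_1$ is projective. A splitting yields an
isomorphism $U_1\oplus U_2\to U|_A$, which we extend by the identity
outside $A$. The result is compatible with $\a$ because $U_\a$ maps into
$U_2$. It is compatible with $\b$ because $U_\b$ vanishes on $U_2$. Thus
$U\cong FX'$, and therefore $F\X$ is closed. It is narrow by
Lemma~\ref{le:inj}, since $(FX)_\a$ is injective.

Next we recover $X$ from $FX$. A non-zero subrepresentation of $X_1$ is
projective. So it is non-zero at the only sink $a$, and it is not
annihilated by $X_\b$. It follows that $X_2$ is the largest
subrepresentation of $(FX)|_A$ whose component at $a$ is annihilated by
$(FX)_\b$. Given another object $Y\in\P_b(\widetilde Q)$, each morphism
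$f\colon FX\to FY$ therefore maps $X_2$ into $Y_2$. Taking the induced
maps $X_i\to Y_i$, we obtain a morphism $\bar f\colon X\to Y$. This
assignment is additive and preserves identities and composition. Thus
$FX\cong FY$ implies $X\cong Y$. If $f$ is an endomorphism with $\bar
f=0$, then $f^2=0$. So $FX$ has no non-trivial idempotent endomorphism
when $X$ is indecomposable. This proves (T1). The property (T2) is clear
because $F$ is linear on dimension vectors and preserves lengths.
\end{proof}

\subsection*{Iterated cuts}
We fix a dumbbell $Q_0$ and define dumbbells $Q_1,Q_2,\ldots$
inductively: prepare $Q_n$ as in Lemma~\ref{le:prep} and let $Q_{n+1}$ be
the cut.

\begin{cor}\label{co:iterate}
Let $n<n'$ and $b\in\bbN$. There is a transfer from $\P_{b'}(Q_{n'})$ to
$\P_b(Q_n)$ for some $b'\in\bbN$.
\end{cor}
\begin{proof}
For $n'=n+1$, compose the transfers from Propositions~\ref{pr:cut} and
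\ref{pr:shift}. The general case follows by induction.
\end{proof}

Let $\rho_n$ denote the spectral radius of the Coxeter transformation of
$Q_n$.

\begin{lem}\label{le:decr}
We have $\rho_1>\rho_2>\rho_3>\ldots$
\end{lem}
\begin{proof}
The numbers $p$ and $q$ of arrows in the two directions around a cycle
are invariant under reflections. Up to order, they are therefore the same
for all cycles of all $Q_n$ with $n\geq 1$. The lengths of the connecting
paths are positive and strictly increasing.

The characteristic polynomial of the Coxeter transformation of a quiver
is $\chi=\det(tE+E^{\mathrm T})$, where $E$ is the matrix of the Euler
form. If the quiver consists of disjoint parts $B$ and $B'$, joined by a
single arrow between $v\in B$ and $v'\in B'$, then expanding the
determinant gives
\begin{equation}\label{eq:bridge}
\chi=\chi_B\,\chi_{B'}-t\,\chi_{B\setminus v}\,\chi_{B'\setminus v'}.
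\end{equation}
The polynomials of the cycle and of the cycle with one vertex removed are
$$u_0=(t^p-1)(t^q-1)\quad\text{and}\quad u_{-1}=1+t+\ldots+t^{p+q-1}.$$
Let $u_i$ be the polynomial of the cycle with a tail of length $i\geq 1$.
Then $u_i=(t+1)u_{i-1}-tu_{i-2}$ by \eqref{eq:bridge}, and therefore
$$(t-1)u_i=t^{i+1}f-g\quad\text{for all}\quad i\geq -1,$$
where $f=u_0-u_{-1}$ and $g=u_0-tu_{-1}$. For the polynomial $\chi_m$ of
the dumbbell with connecting path of length $m\geq 1$, we obtain
$$(t-1)\chi_m=(t-1)(u_{m-1}u_0-tu_{m-2}u_{-1})=t^mf^2-g^2.$$
Now let $\rho>1$ be the largest real root of $\chi_m$ and $t\geq\rho$.
We have $g(t)<0$ since $u_0(t)<t^{p+q}\leq tu_{-1}(t)$. Thus
$t^mf(t)^2\geq g(t)^2>0$, and this implies $\chi_{m'}(t)>0$ for all
$m'>m$. The assertion follows from (W1).
\end{proof}

\begin{lem}\label{le:indep}
For each $n$ there exists $n'>n$ such that $\log\rho_n/\log\rho_{n'}$ is
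irrational.
\end{lem}
\begin{proof}
Let $n'>n$ and suppose that $\rho_{n'}^r=\rho_n^s$ for some $r,s\in\bbN$.
By (W1), no other Galois conjugate of $\rho_{n'}$ has the same $r$th
power. Thus $\bbQ(\rho_{n'})=\bbQ(\rho_{n'}^r)\subseteq\bbQ(\rho_n)$. So
$\rho_{n'}$ is an algebraic integer of bounded degree, and all its
conjugates have modulus at most $\rho_1$. There are only finitely many
such numbers. Now apply Lemma~\ref{le:decr}.
\end{proof}

\section{Gabriel-Roiter limits}

\subsection*{The main result}
We can now show that the Gabriel-Roiter limit takes as many values as
possible.

\begin{thm}\label{th:main}
Let $k$ be any field and let $\La$ be a finite dimensional $k$-algebra
which has the path algebra of a dumbbell as a factor algebra. Then there
is a family of $2^{\aleph_0}$ minimal subcategories $\C$ of $\mod\La$
such that the Gabriel-Roiter limits $\m(\C)$ are pairwise different and
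the sets $\ell(\C)$ are pairwise different.
\end{thm}

The modules over a factor algebra form a closed subcategory. So we may
assume that $\La=kQ_0$ for a dumbbell $Q_0$, and we keep the notation of
the previous section. The constant $c$ is the one from (R1) for $\La$. We
call a subcategory of $\mod\La$ {\em admissible} if it is of the form
$\p(\P_b(Q_n))$ for some $n$, some $b$, and some transfer $\p$ from
$\P_b(Q_n)$ to $\mod\La$. Each admissible subcategory is closed and
infinite.

\begin{lem}\label{le:branch}
Each admissible subcategory $\D$ contains admissible subcategories $\D_0$
and $\D_1$ such that
$$\ell(\D_0)\cap\ell(\D_1)\cap[L,cL]=\emptyset\quad\text{for
some}\quad L\geq 1.$$
\end{lem}
\begin{proof}
Let $\D=\p(\P_b(Q_n))$ and choose $n'$ as in Lemma~\ref{le:indep}. We put
$\rho=\rho_n$ and $\rho'=\rho_{n'}$. Composing $\p$ with the transfer from
Corollary~\ref{co:iterate}, we obtain a transfer $\p'$ from some
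$\P_{b'}(Q_{n'})$ to $\D$.

Let $\la$ and $K$ be the data from (T2) for $\p$, and write $s(X)$ for the
sum of the coordinates of $\la(\dv X)$. We consider the set
$$N=\{s(X)\mid X\in\rep Q_n\text{ indecomposable preprojective, }
\ell(X)\leq Ks(X)\}.$$
By Lemma~\ref{le:mono}, the sequence $\rho^{-j}s(\tau^{-j}P(v))$ has a
limit $\g_v$ for each vertex $v$, and $\rho^{-j}\ell(\tau^{-j}P(v))$ has a
positive limit. So a vertex with $\g_v\leq 0$ contributes only finitely
many elements to $N$. It follows that the distance from $\log z$ to the
closed and countable set
$$G=\{\log\g_v\mid\g_v>0\}+\bbZ\log\rho$$
tends to zero when $z\in N$ tends to infinity. In the same way, $\p'$
gives rise to $K'$, $N'$, and $G'$.

We choose a real number $t$ outside the countable set $G-G'$. Since
$\log\rho/\log\rho'$ is irrational, there are natural numbers
$j_1<j_2<\ldots$ such that $-j_i\log\rho$ converges to $t$ in
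$\bbR/\bbZ\log\rho'$. Suppose that for infinitely many $i$ there exists
$$z_i\in N\cap N'\cap[\rho^{j_i},c\rho^{j_i}].$$
Then the bounded sequence $\log z_i-j_i\log\rho$ has an accumulation
point. This point lies in $G$ because $G$ is invariant under translation
by $\log\rho$. It lies in $t+G'$ because $G'$ is invariant under
translation by $\log\rho'$. This contradicts the choice of $t$. Thus we
find $L>\max\{1,K,K'\}$ such that $N\cap N'\cap[L,cL]=\emptyset$.

Now choose $d\geq\max\{b,b',KcL,K'cL\}$ and put
$$\D_0=\p(\P_d(Q_n))\quad\text{and}\quad\D_1=\p'(\P_d(Q_{n'})).$$
Both are admissible and contained in $\D$. Let $Y\in\ind\D_0$ with
$\ell(Y)\in[L,cL]$. Then (T2) yields $X\in\ind\P_d(Q_n)$ such that
$\ell(Y)=s(X)$ and $\ell(X)\leq Ks(X)\leq d$. Thus $X$ is preprojective
and $\ell(Y)\in N$. Analogously, $\ell(\D_1)\cap[L,cL]\subseteq N'$, and
the assertion follows.
\end{proof}

\begin{proof}[Proof of the theorem]
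We begin with the admissible subcategory $\P_b(Q_0)$, for any $b$, and
apply Lemma~\ref{le:branch} repeatedly. This gives an admissible
subcategory $\D_e$ for each finite word $e$ in $0$ and $1$. The
subcategories $\D_{e0}$ and $\D_{e1}$ are contained in $\D_e$, and they
have no common length in some interval $[L_e,cL_e]$.

Given an infinite word $\omega$, the intersection of the $\D_e$ over all
initial segments $e$ of $\omega$ is infinite by Lemma~\ref{le:chain}. So
it contains a minimal subcategory $\C_\omega$ by (R2). Let
$\omega\neq\omega'$ and let $e$ be their longest common initial segment.
Then $\ell(\C_\omega)$ and $\ell(\C_{\omega'})$ have no common element in
$[L_e,cL_e]$. On the other hand, Lemma~\ref{le:window} provides in this
interval an element of $\m(\C_\omega)\subseteq\ell(\C_\omega)$. This
element belongs neither to $\ell(\C_{\omega'})$ nor to its subset
$\m(\C_{\omega'})$, and the proof is finished.
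\end{proof}

\subsection*{Comparison with preprojective components}
Let $H$ be a hereditary artin algebra and $F\colon\mod H\to\mod\La$ an
exact functor. We say that a subcategory $\C$ is {\em of hereditary type}
if, for some such $H$ and $F$, the set $\ind\C$ agrees up to finitely many
elements with the set of isomorphism classes of the modules $FP$, where
$P$ is indecomposable preprojective.

\begin{cor}
Let $\La$ be as in Theorem~\ref{th:main}. There are $2^{\aleph_0}$ minimal
subcategories $\C$ of $\mod\La$ having the following properties.
\begin{enumerate}
\item Neither $\ell(\C)$ nor $\m(\C)$ is recursively enumerable.
\item The number $\sum_{i\in\m(\C)}2^{-i}$ is transcendental.
\item The subcategory $\C$ is not of hereditary type.
\end{enumerate}
\end{cor}
\begin{proof}
There are only countably many recursively enumerable sets and countably
many algebraic numbers. So (1) and (2) hold for all but countably many
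members of the family in the theorem. If $\C$ is of hereditary type, then
$\ell(\C)$ is obtained, up to finitely many elements, by applying an
integral linear form to finitely many forward orbits of the inverse
Coxeter transformation. Such a set is recursively enumerable. Thus (1)
implies (3).
\end{proof}

\begin{rem}
(1) The number $b$ in the proof of the theorem is arbitrary. So we can
arrange that in each $\C_\omega$ all indecomposables up to a prescribed
length are preprojective representations of the dumbbell.

(2) Ringel's minimal subcategories for the $3$-Kronecker quiver include a
family which is parametrized by a projective plane
\cite[Example~3]{R3}. Its members all have the same Gabriel-Roiter limit,
and the family is finite when $k$ is finite. The family constructed here
involves no parameters from the field.

(3) Two related problems are not settled by our result. We do not know
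whether the limit of the smallest Gabriel-Roiter measures of the full
category $\mod\La$ can fail to be computable. Nor do we decide whether the
iterated measure of \cite{Kr} leads to a proof of the second
Brauer-Thrall conjecture, as suggested there by Hubery. The corollary
shows only that such a proof cannot rely on each minimal subcategory
being of hereditary type.
\end{rem}

\end{document}
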